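\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sI}{\mathsf I}
\newcommand{\Lieb}{\mathsf{Lieb}}
\newcommand{\ILieb}{\mathsf{ILieb}}
\newcommand{\QLieb}{\mathsf{QLieb}}
\newcommand{\Holieb}{\mathsf{Holieb}}
\newcommand{\wh}{\circlearrowright}
\newcommand{\CYB}{\mathrm{CYB}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\title{A Note on Wheels and Universal Identities\\ of Lie Bialgebras}
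\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Universal formulae for Lie bialgebras are written with oriented graphs. In finite dimension one may also use graphs with wheels, and the axioms then relate graphs of the two kinds. We prove that this produces no new identity among oriented graphs: the props of Lie bialgebras (in every degree), of involutive Lie bialgebras and of quasi-Lie bialgebras embed in their wheeled closures. More precisely, each nonzero operation is nonzero on a coboundary structure on $\gl_N$, with $N$ linear in the size of the operation. For Lie bialgebras this structure is triangular and is defined over an Artinian algebra. For quasi-Lie bialgebras it is defined over the ground field, so every identity of finite-dimensional quasi-Lie bialgebras follows from the axioms. As an application, universal quantization formulae can be verified on matrices.
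\end{abstract}

\section{Introduction}

There are two tensor calculi for Lie bialgebras. In the first, brackets and cobrackets are composed along \emph{oriented} graphs, that is, directed graphs without directed cycles. It makes sense in any dimension, and it is the setting of Drinfeld's problem on universal quantization \cite[Question 1.2]{Dr2} and of its solution by Etingof and Kazhdan \cite{EK2}. The second calculus allows directed cycles, or \emph{wheels}. These are traces, and require finite dimension. The two calculi are encoded by a prop $\Lieb$ and its wheeled closure $\Lieb^\wh$ \cite{MMS,Me}.

Many computations are easier in finite dimension, where the double and its canonical element are available. Suppose that such a computation ends in an identity between oriented graphs. Must the identity hold for all Lie bialgebras? In other words, is the canonical map $\Lieb\to\Lieb^\wh$ injective?

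For algebras over an operad the answer is yes, because all wheels can be set to zero. For Lie bialgebras they cannot. Writing $\delta(x)=x'\otimes x''$ and taking a trace of the cocycle condition, one finds the familiar formula
\begin{equation}\label{radford}
[x',x'']=[x,\theta]+\operatorname{tr}(\ad_{x'})\,x'',\qquad \theta=\sum_i(e^i\otimes1)\delta(e_i),
\end{equation}
where $e_i$ and $e^i$ are dual bases. Thus a nonzero oriented graph equals a sum of graphs with wheels. For the associative analogue of Lie bialgebras, the same trace actually kills a nonzero operation (Example~\ref{inf}).

The structure of $\Lieb$ was determined by Enriquez and Positselski, see \cite{En} and \cite[Lemma~1.6]{EH1}. Enriquez considers the restriction of universal operations to finite-dimensional Lie bialgebras \cite[Section~2.1]{En}, but his proof of linear independence uses free Lie algebras on Lie coalgebras. These cannot simply be truncated, since the terms of their lower central series are in general not coideals. On the other side, Merkulov showed that adding wheels does not preserve the minimal resolution of the prop of odd Lie bialgebras \cite[Section~4.2]{Me}. Later work has computed deformation complexes of the wheeled resolutions \cite{AM,Fr1,Fr2}. To our knowledge, the injectivity question has remained unanswered.

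We answer it for the props $\Lieb_\nu$ of Lie bialgebras with cobracket of degree $\nu\in\mathbb Z$, for their involutive quotients $\ILieb_\nu$, and for the prop $\QLieb$ of Drinfeld's quasi-Lie bialgebras.

\begin{Theorem}[wheels]\label{thmW}
If $\sP$ is $\Lieb_\nu$, $\ILieb_\nu$ or $\QLieb$, the canonical map $\sP\to\sP^\wh$ is injective.
\end{Theorem}

This follows from an effective statement. The \emph{weight} of a graph is the number of its cobrackets plus twice the number of its trivectors $\varphi$.

\begin{Theorem}[matrices]\label{thmM}
Let $T\in\sP$ have $m$ inputs, $n\geq1$ outputs and a nonzero component of weight $k$. Put $N=m+n+2k$.
\begin{enumerate}
\item If $\sP=\QLieb$, there is $r\in\wedge^2\gl_N(\mathbb Z)$ such that $T$ is nonzero on $\gl_N(\K)$, equipped with the twist by $r$ of the trivial quasi-Lie bialgebra structure.
\item If $\sP=\Lieb_\nu$ or $\ILieb_\nu$, then $T$ is nonzero on a triangular $\sP$-structure on $\gl_N(B)$, where $B$ is a finite-dimensional graded commutative local $\K$-algebra. For $\nu=0$, the algebra $B$ is concentrated in degree zero.
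\end{enumerate}
\end{Theorem}

The algebra $B$ has nilpotents, and we do not prove that it can be replaced by a field (Question~\ref{field}). Table~\ref{tab} lists the models used.

\begin{table}[h]\centering\small
\caption{Faithful models with cobracket $\delta(x)=[r,x\otimes1+1\otimes x]$, where $r=a\otimes b$.}\label{tab}
\begin{tabular}{lll}
\toprule
Structure & Equations on $r$ & Coefficients\\
\midrule
quasi-Lie bialgebras & none & $\K$\\
Lie bialgebras & $\CYB(r)=0$ & Artinian\\
involutive Lie bialgebras & $\CYB(r)=0$, $ab=0$ & Artinian\\
\bottomrule
\end{tabular}
\end{table}

On a matrix model, an operation expands into words in its arguments and in the two legs of $r$. We show that the operation can be recovered from this expansion. Each copy of $r$ is directed from its earlier leg to its later one, so that the words become an oriented graph. This graph is then evaluated on a module over the universal bialgebra.

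Several ingredients come from elsewhere. The ordering rule is the descending orientation of flat virtual tangles \cite{BHLR,Chu}, whose version for braids appears in \cite{BEER}. The module is the Verma module of \cite{EK2}; in the quasi case we use a variant of the coinduced module of \cite{SS}. Arguing from a source of an oriented graph is a standard device for oriented graph complexes and their actions \cite{Zi,Mo}. The passage to matrices is a form of the generic matrix argument of invariant theory \cite{Pr}.

\medskip\noindent{\bf Organisation of this paper.}
Section~\ref{s2} recalls the props and their matrix models. Section~\ref{s3} introduces the words and modules used in the proof. Section~\ref{s4} proves both theorems and gives applications. Appendix~\ref{appA} contains two curvature identities, and Appendix~\ref{appB} constructs the module for quasi-Lie bialgebras.

\medskip\noindent{\bf Conventions.}
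The field $\K$ has characteristic zero. We write $\sP(m,n)$ for operations with $m$ inputs and $n$ outputs. Multilinear formulae in letters $x,y,\dots$ denote morphisms, and the letters have degree zero. Koszul signs therefore arise only from reordering odd operations. A graph includes an ordering of its odd vertices, up to the sign of a permutation. Commutators are graded. Subscripts give the tensor slots in which the successive legs of a tensor are placed.

\section{Props and wheels}\label{s2}

\subsection{Lie bialgebras}

Fix $\nu\in\mathbb Z$ and put $\varepsilon=(-1)^\nu$. The prop $\Lieb_\nu$ is generated by a Lie bracket $\mu$ of degree zero and a cobracket $\delta$ of degree $\nu$. With $J=(\delta\otimes1)\delta$, the remaining relations are
\begin{gather}
\delta(x)_{21}=-\varepsilon\,\delta(x),\qquad \delta[x,y]=x\cdot\delta(y)-y\cdot\delta(x),\label{cocycle}\\
J(x)_{123}+J(x)_{231}+J(x)_{312}=0,\label{cojac}
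\end{gather}
where the dot is the adjoint action. Up to a degree shift, these are the props $\Lieb_{c,d}$ of \cite{MW}, with $\nu=2-c-d$. The prop $\ILieb_\nu$ is the quotient by $\mu\delta=0$. This relation is automatic for odd $\nu$, so we take $\nu$ even in the involutive case.

The prop $\QLieb$ has $\nu=0$ and one more generator $\varphi$, with no input and three skewsymmetric outputs \cite{Dr1}. With a suitable choice of the sign of $\varphi$, relation \eqref{cojac} is replaced by
\begin{equation}\label{quasi}
J(x)_{123}+J(x)_{231}+J(x)_{312}=[\varphi,x_1+x_2+x_3],\qquad \operatorname{Alt}(\delta\otimes1\otimes1)\varphi=0.
\end{equation}
From now on $\sP$ is one of these props, and $\varphi=0$ unless $\sP=\QLieb$. All relations are homogeneous for the weight.

\subsection{Wheeled closures}

The wheeled closure $\sP^\wh$ has the same generators and relations as $\sP$, but arbitrary directed graphs are allowed. Traces exist on free modules of finite rank over a graded commutative $\K$-algebra. Hence every representation of $\sP$ on such a module factors through $\sP^\wh$.

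The following elementary example shows that Theorem~\ref{thmW} is not a formal property of wheeled closures.

\begin{Example}\label{inf}
An infinitesimal bialgebra is an associative algebra with a coassociative coproduct satisfying $\Delta(xy)=x'\otimes x''y+xy'\otimes y''$. Join the first output of this relation to the input $y$. The left side and the last term give the same graph, so $x''x'=0$ in the wheeled closure. But on $\K[t]$, with $\Delta(t^l)=\sum_{i+j=l-1}t^i\otimes t^j$, the operation $x\mapsto x''x'$ is $d/dt$.
\end{Example}

\subsection{Matrix models}

Let $B$ be a graded commutative algebra. Let $r=a\otimes b\in B\otimes\gl_N^{\otimes2}$ have degree $\nu$ and satisfy $r_{21}=-\varepsilon r$. Set
\begin{equation}\label{model}
\delta_r(x)=[r,x_1+x_2],\qquad \CYB(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].
\end{equation}
Any transposition of slots multiplies these tensors by $-\varepsilon$.

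\begin{Lemma}\label{lemmodel}
If $\CYB(r)=0$, the commutator and $\delta_r$ define a $\Lieb_\nu$-structure on $\gl_N(B)$, called triangular. It is involutive if also $ab=0$. For $\nu=0$ and any $r$, the commutator, $\delta_r$ and $\varphi=\CYB(r)$ define a quasi-Lie bialgebra.
\end{Lemma}

\begin{proof}
Relations \eqref{cocycle} are immediate. With $X=x_1+x_2+x_3$ we have $J(x)=[r_{12},[r_{13}+r_{23},X]]$. By the Jacobi identity, its cyclic sum is $[\CYB(r),X]$. For even $\nu$ we have $\mu\delta_r(x)=2[ab,x]$. The last assertion is Drinfeld's twisting construction \cite{Dr1}: the second relation of \eqref{quasi} is the identity $[r,[r,r]]=0$ for the Schouten bracket.
\end{proof}

\section{Chord words and vacuum modules}\label{s3}

\subsection{Chord words}

A \emph{chord word} of type $(m,n)$ and weight $k$ is an $n$-tuple of nonempty words in the symbols
\[
x_1,\dots,x_m,\quad a_1,b_1,\dots,a_k,b_k,
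\]
in which every symbol occurs exactly once. Here the subscripts are labels. The pair $(a_j,b_j)$ is the $j$-th \emph{chord}. Let $\sA(m,n)$ be the span of chord words modulo two rules:
\begin{itemize}
\item exchanging $a_j$ and $b_j$ multiplies a chord word by $-\varepsilon$;
\item exchanging the labels of two chords multiplies it by $\varepsilon$.
\end{itemize}
A chord word defines an operation on any matrix model: replace each $a_j\otimes b_j$ by $r$ and multiply out each word.

For $D\in\sA(l+m,n)$ and $E\in\sA(m',l)$, let $D\circ(E\otimes\id)$ be obtained by substituting the words of $E$ for the first $l$ inputs of $D$. The chords of $E$ are numbered after those of $D$. Formulae \eqref{model}, together with $\mu_r(x,y)=xy-yx$ and $\varphi_r=\CYB(r)$, assign an element $G_r\in\sA(m,n)$ to each oriented graph $G$ in the generators of $\sP$. It has the same weight as $G$, and it acts as $G$ on matrix models.

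We record the equations of Table~\ref{tab} by a subspace $\sI(m,n)\subset\sA(m,n)$:
\begin{itemize}
\item for $\QLieb$, it is zero;
\item for $\Lieb_\nu$, it is spanned by all $D\circ(\CYB(r)\otimes\id)$;
\item for $\ILieb_\nu$, it is spanned by these and by all $D\circ(ba\otimes\id)$.
\end{itemize}

\subsection{Vacuum modules}

Let $\mathcal C$ be the category of graded linear functors from $\sP^{\rm op}$ to graded vector spaces, with the Day tensor product. It is cocomplete and symmetric monoidal. By the Yoneda lemma it contains a $\sP$-algebra $\g$ with
\[
\operatorname{Hom}_{\mathcal C}(\g^{\otimes m},\g^{\otimes n})=\sP(m,n).
\]
We also allow formal products $\prod_kX_k$ of objects of $\mathcal C$, tensored termwise. A morphism between them is a matrix in which each output component depends on finitely many input components.

Let $W=U(\g)$, the free $\g$-module on the unit object. We use the Poincar\'e--Birkhoff--Witt theorem for tensor categories over $\mathbb Q$: symmetrisation $S(\g)\to U(\g)$ is an isomorphism \cite[Section~1.3.7]{DM}. In particular, there is a morphism $\pi\colon W\to\g$ with $\pi(x1)=x$.

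A \emph{premodule} is a $\g$-module $V$ with a morphism $\rho\colon V\to V\otimes\g$ of degree $\nu$ such that
\begin{equation}\label{DY}
\rho(xu)=(x\otimes1+1\otimes\ad_x)\rho(u)+x'u\otimes x''.
\end{equation}
Give $V$ the slot number $0$, and write $R_i$ for $\rho$ with its $\g$-output placed in slot $i$. Then \eqref{DY} reads $[R_1,x_0+x_1]=\delta(x)_{01}$. The \emph{curvature} of $V$ is
\begin{equation}\label{curv}
F_{12}=[R_1,R_2]-\varepsilon(\delta R)_{12}-\varphi_{012}\colon\ V\to V\otimes\g\otimes\g,
\end{equation}
where $\delta R=(1\otimes\delta)\rho$. It is $\g$-linear by Lemma~\ref{linear}. For ordinary Lie bialgebras, premodules with $F=0$ are Drinfeld--Yetter modules. We let $\kappa\colon V\to V$ be $\rho$ followed by the action.

Suppose that morphisms $v\colon\mathbf 1\to V$ and $p\colon V\to\g$ are also given. We can then evaluate oriented graphs with edges coloured by $\g$ or $V$. Their vertices are generators of $\sP$, actions, $\rho$, $F$, $\kappa$, $v$ and $p$, and their $V$-edges form disjoint \emph{lines} running from $v$ to $p$. We call $(V,v,p)$ a \emph{vacuum module} if:
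\begin{enumerate}
\item[(V1)] $p(xv)=x$;
\item[(V2)] every such graph containing a vertex $F$ has value zero;
\item[(V3)] in the involutive case, every such graph containing a vertex $\kappa$ has value zero.
\end{enumerate}

\begin{Proposition}\label{vac}
A vacuum module exists for each of the props $\sP$.
\end{Proposition}

\begin{proof}
The case of $\QLieb$ is treated in Appendix~\ref{appB}. In the other cases we take $V=W$, $v=1$ and $p=\pi$, as in \cite[Section~1.4]{EK2}. By \eqref{cocycle}, the formula
\[
x(u,w)=\big(xu,\ (x\otimes1+1\otimes\ad_x)w+x'u\otimes x''\big)
\]
defines a $\g$-module structure on $W\oplus(W\otimes\g)[\nu]$. The $\g$-linear map from $W$ to this module with $1\mapsto(1,0)$ has the form $(\id,\rho)$. Thus $\rho$ satisfies \eqref{DY} and $\rho(1)=0$. The curvature is $\g$-linear and kills $1$, so it vanishes.

Formula \eqref{DY} also gives $\kappa(xu)=x\kappa(u)+x''x'u$. In the involutive case $x''x'=-\frac12[x',x'']=0$. Then $\kappa$ is $\g$-linear and kills $1$, so it vanishes too.
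\end{proof}

\section{Faithful models}\label{s4}

\subsection{Descending evaluation}

Fix a vacuum module. Order the symbols of a chord word by reading its first word from right to left, then its second word from right to left, and so on. Call the chord word \emph{descending} if each $a_j$ is earlier than $b_j$. Up to sign, every chord word equals a descending one, which is unique up to renumbering the chords.

To a descending chord word $D$ we attach a graph with one line for each word. Each symbol gives a vertex on its line, in the order just defined:
\begin{itemize}
\item at $x_i$, the $i$-th input acts;
\item at $a_j$, the map $\rho$ is applied;
\item at $b_j$, the $\g$-output of the vertex $a_j$ acts.
\end{itemize}
The $\rho$-vertices are ordered by their chord labels. Every edge between two symbols goes from the earlier to the later, so the graph is oriented. Its value defines a linear map
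\[
\ev\colon\sA(m,n)\to\operatorname{Hom}_{\mathcal C}(\g^{\otimes m},\g^{\otimes n})=\sP(m,n).
\]

\begin{Lemma}\label{subst}
For $s\in\{\mu,\delta,\varphi\}$ and every chord word $D$ of suitable type,
\[
\ev\big(D\circ(s_r\otimes\id)\big)=\ev(D)\circ(s\otimes\id).
\]
This includes the case $\varphi=0$, with $\varphi_r=\CYB(r)$.
\end{Lemma}

\begin{proof}
For $s=\mu$, this is the module axiom.

Let $s=\delta$. We substitute $\delta_r(x)=[a,x]\otimes b+a\otimes[b,x]$ at two positions of $D$. Since $\delta_r$ and $\delta$ have the same symmetry, we may assume that the first slot is at the earlier position. The new chord is then descending in all four terms. By the module axiom, $bx-xb$ acts at the later position as the single element $[b,x]$. Hence all terms are evaluated by the same graph, except for a block $\g\otimes V\to V\otimes\g$ at the earlier position, whose $\g$-output acts at the later position. The sum of these blocks is
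\[
\rho(xu)-(x\otimes1)\rho(u)-(1\otimes\ad_x)\rho(u)=x'u\otimes x''.
\]
This is the claim. The same calculation applies when $x$ is not an input but the output of a $\rho$-vertex earlier than both positions, because the graphs involved remain oriented.

Let $s=\varphi$. By the symmetry of $\CYB(r)$, we may assume that slots $1,2,3$ are at successively later positions. Write
\[
\CYB(r)=[r_{12},r_{13}]-\varepsilon(1\otimes\delta_r)r.
\]
All new chords are descending. The first term inserts $[R_1,R_2]$ at the earliest position, with its two $\g$-outputs acting at the other two positions. By the last sentence of the previous paragraph, the second term inserts $-\varepsilon\,\delta R$ in the same way. By \eqref{curv}, their sum inserts $F+\varphi$. The term with $F$ vanishes by (V2), and the term with $\varphi$ is $\ev(D)\circ(\varphi\otimes\id)$.
\end{proof}

\begin{Proposition}\label{retract}
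The map $\ev$ vanishes on $\sI(m,n)$. For every oriented graph $G$ in the generators, $\ev(G_r)$ is the class of $G$ in $\sP$.
\end{Proposition}

\begin{proof}
When $\varphi=0$, Lemma~\ref{subst} shows that $\ev$ kills $D\circ(\CYB(r)\otimes\id)$. A subword $ba$ is evaluated as $\kappa$, so (V3) handles the other generators of $\sI$.

For the second statement we use induction on the number of vertices. If there are none, $G_r$ consists of one-letter words and (V1) applies. Otherwise $G$, being oriented, has a source: a vertex $s$ with no incoming internal edge. After reordering inputs and odd vertices, $G=G'\circ(s\otimes\id)$. Then
\[
\ev(G_r)=\ev\big(G'_r\circ(s_r\otimes\id)\big)=\ev(G'_r)\circ(s\otimes\id)=G.\qedhere
\]
\end{proof}

\begin{Example}
Let $\sP=\Lieb_0$ and $G=\mu\delta$. Then $G_r=-2(bax-xba)$, and
\[
\ev(G_r)=-2\pi\big(\kappa(x1)-x\kappa(1)\big)=-2\pi(x''x')=[x',x''].
\]
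\end{Example}

\subsection{Generic matrices}

Fix $m$, $n\geq1$ and $k$, and let $N=m+n+2k$. An \emph{arrow} is an ordered pair of elements of $\{1,\dots,N\}$, so arrows index matrix entries. Let $S$ be the free graded commutative algebra on symbols $r[\alpha;\beta]$ of degree $\nu$, where $\alpha,\beta$ are arrows, subject to $r[\beta;\alpha]=-\varepsilon\,r[\alpha;\beta]$. These symbols are the entries of a generic tensor $r$.

Let $B$ be the quotient of $S$ by all monomials of length greater than $k$ and by the entries of the equations listed for $\sP$ in Table~\ref{tab}. It is finite-dimensional and local. By Lemma~\ref{lemmodel}, $\gl_N(B)$ is a $\sP$-algebra.

\begin{Proposition}\label{generic}
If $u\in\sA(m,n)$ acts by zero on $\gl_N(B)$, then its component $u_k$ of weight $k$ lies in $\sI(m,n)$.
\end{Proposition}

\begin{proof}
We may assume $m+2k\geq n$, since otherwise there is no chord word of weight $k$. Adjoin to $S$ the entries $x_i[\alpha]$ of $m$ generic matrices, and call the result $S[x]$. A monomial in $S[x]$ determines a directed graph on $\{1,\dots,N\}$, with one arrow for each factor $x_i[\alpha]$ and two for each factor $r[\alpha;\beta]$. Call the monomial \emph{good} if:
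\begin{itemize}
\item it is linear in each $x_i$ and has $k$ factors $r$;
\item its graph consists of $n$ disjoint paths covering all $N$ vertices, the $j$-th path going from $2j-1$ to $2j$.
\end{itemize}
Reading the arrows along these paths turns a good monomial into a chord word. The sign rules in $S$ and in $\sA$ agree. We therefore get a linear map $\Lambda\colon S[x]\to\sA(m,n)$, defined to be zero on all other monomials.

For a chord word $D$, let $e(D)\in S[x]$ be the entry of $D(x_1,\dots,x_m)$ with indices $(2j-1,2j)$ in slot $j$. If $D$ has weight $k$, this entry is a sum over the values of $N-2n$ inner matrix indices. A term is good exactly when these values are a permutation of $2n+1,\dots,N$, and it is then sent to $D$. Other weights give no good terms. Hence
\begin{equation}\label{count}
\Lambda(e(u))=(N-2n)!\,u_k.
\end{equation}

By hypothesis, $e(u)$ lies in the ideal of $S[x]$ generated by $\ker(S\to B)$. It remains to show that $\Lambda$ maps this ideal into $\sI$. Monomials with more than $k$ factors $r$ are sent to zero.

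Consider the product of a monomial $M$ and the entry of $\CYB(r)$ indexed by arrows $\alpha,\beta,\gamma$. Let $\Gamma$ be the graph of $M$ together with these three arrows. Each of the six terms of $\CYB(r)$ contains one matrix product. Its monomials are therefore obtained by subdividing one of $\alpha,\beta,\gamma$ at a vertex $t$, and summing over $t$. Such a monomial is good exactly when the following three conditions hold:
\begin{itemize}
\item $M$ is linear in each $x_i$ and has $k-2$ factors $r$;
\item the arrows of $\Gamma$ form $n$ disjoint paths with the prescribed ends, missing just one vertex;
\item $t$ is the missing vertex.
\end{itemize}
These conditions are the same for all six terms. So $\Lambda$ sends the product either to zero or to $\pm D\circ(\CYB(r)\otimes\id)$, where $D$ is read from $\Gamma$ with $\alpha,\beta,\gamma$ as three extra inputs. The same argument, with one arrow in place of three, applies to the entries of $ab$. Now \eqref{count} gives $u_k\in\sI$.
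\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM}]
Write $T$ as a linear combination of oriented graphs $G$, and let $u$ be the same combination of the $G_r$. By Proposition~\ref{retract}, $\ev(u_k)$ is the weight $k$ component of $T$, which is nonzero. Hence $u_k\notin\sI$. By Proposition~\ref{generic}, $u$ is nonzero on $\gl_N(B)$, where it acts as $T$. This proves the second item.

For $\QLieb$, the same conclusion shows that some matrix coefficient of $T$ is a nonzero polynomial in the entries of an unconstrained skewsymmetric $r$. In characteristic zero such a polynomial is nonzero at some integer point. This proves the first item.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmW}]
The representations in Theorem~\ref{thmM} are on free modules of finite rank, so they factor through $\sP^\wh$. Thus a nonzero operation with an output is nonzero in $\sP^\wh$. Every generator has an output, so the only operations of $\sP$ without outputs are the scalars, and these also act faithfully.
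\end{proof}

\subsection{Applications and open questions}

Let $\Holieb_\nu\to\Lieb_\nu$ be the minimal resolution, a quasi-isomorphism from a quasi-free dg prop \cite{MV,MW}.

\begin{Corollary}
The inclusion $\Holieb_\nu\to\Holieb_\nu^\wh$ is injective in cohomology.
\end{Corollary}

\begin{proof}
Compose it with $\Holieb_\nu^\wh\to\Lieb_\nu^\wh$. In cohomology, the composite is the injection of Theorem~\ref{thmW}.
\end{proof}

By a \emph{quantization formula} we mean a collection of candidate structure maps for a bialgebra or quasi-bialgebra on $S(\g)[[\hbar]]$. We require that, at each order in $\hbar$ and for fixed input degrees, each map be a finite sum of operations of $\Lieb_0$, respectively $\QLieb$. The quantizations of \cite{EK2,EH2} are of this form.

\begin{Corollary}
If a quantization formula satisfies the (quasi-)bialgebra axioms on the matrix models of Theorem~\ref{thmM}, then it satisfies them for every (quasi-)Lie bialgebra. Two formulae that agree on these models are equal.
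\end{Corollary}

\begin{proof}
Each coefficient of each axiom, and of the difference of two formulae, is an element of $\sP$. Apply Theorem~\ref{thmM}.
\end{proof}

In the quasi case, it is thus enough to test finite-dimensional structures over $\K$ which are twist equivalent to a Lie algebra with $\delta=0$ and $\varphi=0$. For Lie bialgebras, our proof shows that a certain polynomial lies outside the ideal of the classical Yang--Baxter equation. It says nothing about the radical of that ideal, and the following remains open.

\begin{Question}\label{field}
Is every nonzero element of $\Lieb_0$ nonzero on some finite-dimensional Lie bialgebra over a field of characteristic zero?
\end{Question}

By Theorem~\ref{thmW}, a counterexample could not be derived from the axioms by linear combinations, compositions and traces.

\appendix

\section{Curvature identities}\label{appA}

\begin{Lemma}\label{linear}
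The curvature of a premodule satisfies $[F_{12},X]=0$, where $X=x_0+x_1+x_2$.
\end{Lemma}

\begin{proof}
Write $d=\delta(x)$ and $J=J(x)$. By \eqref{DY} and the Jacobi identity,
\[
[[R_1,R_2],X]=[R_1,d_{02}]-\varepsilon[R_2,d_{01}].
\]
Applying \eqref{DY} to the first leg of $d$ gives $[R_1,d_{02}+d_{12}]=J_{012}$, and likewise with $1$ and $2$ exchanged. Therefore
\[
[[R_1,R_2],X]=J_{012}+J_{201}-[R_1+R_2,d_{12}].
\]
Next apply $\delta$ to the $\g$-output of \eqref{DY}, and use \eqref{cocycle}. Since $((1\otimes\delta)d)_{012}=-\varepsilon J_{120}$, we obtain
\[
[(\delta R)_{12},X]=-\varepsilon J_{120}-\varepsilon[R_1+R_2,d_{12}].
\]
Hence $[F_{12},X]=J_{012}+J_{120}+J_{201}-[\varphi_{012},X]$. This vanishes by \eqref{cojac} or \eqref{quasi}.
\end{proof}

\begin{Lemma}\label{bianchi}
Let $\sP=\QLieb$, and let $\delta F$ be $F$ with $\delta$ applied to its first $\g$-output. Summing over cyclic permutations of $1,2,3$, we have
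\[
\sum_{\rm cyc}[F_{12},R_3]=-\sum_{\rm cyc}(\delta F)_{123}.
\]
\end{Lemma}

\begin{proof}
By the Jacobi identity, the left side is $-\sum_{\rm cyc}\big([(\delta R)_{12},R_3]+[\varphi_{012},R_3]\big)$. Put $\Psi=(\delta\otimes1\otimes1)\varphi$ and $JR=(1\otimes J)\rho$. Formulae \eqref{curv} and \eqref{DY} give, respectively,
\begin{align*}
[(\delta R)_{12},R_3]&=(\delta F)_{123}+(JR)_{123}-\Psi_{1203},\\
[\varphi_{012},R_3]&=[R_3,\varphi_{123}]-\Psi_{0312}.
\end{align*}
The cyclic sums of $(JR)_{123}$ and $[R_3,\varphi_{123}]$ cancel by the first relation of \eqref{quasi}. The cyclic sum of $\Psi_{1203}+\Psi_{0312}$ is a multiple of $\operatorname{Alt}\Psi$, which vanishes by the second.
\end{proof}

\section{The vacuum module of a quasi-Lie bialgebra}\label{appB}

We prove Proposition~\ref{vac} for $\sP=\QLieb$. A vector killed by $\rho$ would have curvature $-\varphi$, so we construct $v$ by successive corrections in a larger premodule.

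\medskip\noindent{\bf The premodule.}
Let $V=\prod_{k\geq0}W\otimes\g^{\otimes k}$, and write $u^{(k)}$ for the components of $u$. Let $\rho$ be the shift $\rho(u)^{(k)}=u^{(k+1)}$, with the last tensor factor as its $\g$-output. Put $(xu)^{(0)}=xu^{(0)}$. Formula \eqref{DY} then defines $(xu)^{(k)}$ recursively, in terms of $u^{(0)},\dots,u^{(k)}$.

To see that this is an action, let $Z(x,y)u=x(yu)-y(xu)-[x,y]u$. Its component of index zero vanishes. By \eqref{DY} and \eqref{cocycle},
\[
\rho\big(Z(x,y)u\big)=\big(Z(x,y)\otimes1\big)\rho(u)+Z(x,y')u\otimes y''-Z(y,x')u\otimes x''.
\]
So all components vanish, by induction. Set $p(u)=\pi(u^{(0)})$. Then (V1) holds for any $v$ with $v^{(0)}=1$.

\medskip\noindent{\bf Normal ordering.}
For $1\leq i<k$, define
\[
E_i^k=\big(R_1\cdots R_{i-1}F_{i,i+1}R_{i+2}\cdots R_k\,v\big)^{(0)}\in\operatorname{Hom}(\mathbf 1,W\otimes\g^{\otimes k}).
\]
Consider a line from $v$ to the component of index zero, inside an oriented graph. Expand any $\kappa$ on it into $\rho$ and an action. The \emph{order} of the line is the number of its $\rho$-vertices plus twice the number of its $F$-vertices. We claim:
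\begin{quote}
$(*)$ If $E_i^l=0$ for all $i<l\leq k$, then a graph has value zero whenever it contains such a line, of order at most $k$, passing through a vertex $F$.
\end{quote}
Indeed, expand all $F$-vertices on the line but one. By \eqref{DY} and Lemma~\ref{linear}, an action can be moved past the next $\rho$ or $F$. In the additional terms, either the action or the $\rho$ disappears. Each step keeps the graph oriented and does not raise the order. It also lowers the number of pairs consisting of an action and a later $\rho$ or $F$ on the line. So eventually all actions come last. Since $u\mapsto u^{(0)}$ is $\g$-linear, every resulting term factors through some $E_i^l$ with $l\leq k$. This proves $(*)$.

Thus (V2) follows once all $E_i^k$ vanish.

\medskip\noindent{\bf The vector.}
Set $v^{(0)}=1$ and $v^{(1)}=0$. Let $k\geq2$, and suppose that $v^{(0)},\dots,v^{(k-1)}$ have been chosen so that $E_i^l=0$ for $l<k$. Choose $v^{(k)}$ arbitrarily, and abbreviate $E_i=E_i^k$. If $s_i$ exchanges slots $i$ and $i+1$, then
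\begin{equation}\label{lead}
E_i=(1-s_i)v^{(k)}+\text{terms depending only on }v^{(0)},\dots,v^{(k-1)}.
\end{equation}
We check that $s_i\mapsto E_i$ extends to a $1$-cocycle $c$ of the symmetric group $\mathbb S_k$. The Coxeter relations impose three conditions.
\begin{itemize}
\item $(1+s_i)E_i=0$. This holds because $F$ is skewsymmetric.
\item $(1-s_j)E_i=(1-s_i)E_j$ for $|i-j|\geq2$. By \eqref{curv}, both sides equal the expression with $F_{i,i+1}$ and $F_{j,j+1}$ inserted, up to lines of lower order passing through $F$. Those vanish by $(*)$.
\item $(1+\tau+\tau^2)(E_i-E_{i+1})=0$, where $\tau=s_is_{i+1}$. Given the first condition, this is the one imposed by the braid relation. Its left side is obtained by inserting $\sum_{\rm cyc}[F_{i,i+1},R_{i+2}]$ in the line. It vanishes by Lemma~\ref{bianchi} and $(*)$.
\end{itemize}
Put $w=\frac1{k!}\sum_\sigma c(\sigma)$. The cocycle identity gives $c(\sigma)=(1-\sigma)w$. By \eqref{lead}, replacing $v^{(k)}$ with $v^{(k)}-w$ makes every $E_i^k$ zero, and it does not change the $E_i^l$ with $l<k$. This completes the induction and the proof of Proposition~\ref{vac}.\qed

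\end{document}
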